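\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\IPF}{IPF}
\DeclareMathOperator{\disp}{disp}
\DeclareMathOperator{\maxdisp}{maxdisp}
\newcommand{\tmaj}{\widetilde{\maj}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\defterm}{\textbf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Celano, Elder, Hadaway, Harris, Martin, Priestley, and Udell showed that inversion number and major index are equidistributed on the $\ell$-interval parking functions of length $n$ exactly when $\ell\le2$ or $\ell\ge n-2$. We strengthen this theorem in three ways.
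First, for every $\ell$ and every multiset of preferences, we prove that the major index stochastically dominates the inversion number, and we classify the multisets for which the two are equidistributed. They are precisely those for which the Foata transform preserves the displacement bound.
Second, we construct a modified Foata transform and major index that agree with the classical ones for $\ell\le2$ and give equidistribution for all $\ell$, with a hook length formula for the common generating function.
Third, for fixed $\ell\ge3$, we show that the average excess of major index over inversion number grows linearly in $n$.
\end{abstract}

\subjclass{Primary 05A05; Secondary 05A15, 05A19, 05A20}
\keywords{$\ell$-interval parking function, Foata bijection, inversion, major index, weak order, sylvester congruence, hook length formula}

\title{Inversions versus major index on $\ell$-interval parking functions:\\
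dominance, obstructions, and a Foata transform for every $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper compares the inversion number and the major index on parking functions of bounded displacement. In the model of Konheim and Weiss \cite{KW}, a word $\alpha=a_1\cdots a_n$ lists the preferences of $n$ cars that enter a one-way street in turn, and the $i$th car takes the first vacant spot numbered $a_i$ or higher. The word is a \defterm{parking function} if the cars fill the spots $1,\dots,n$. It is an \defterm{$\ell$-interval parking function} if, in addition, no car ends up more than $\ell$ spots beyond its preference. The set $\IPF_n(\ell)$ of such words was introduced by Aguilar-Fraga et al.~\cite{AF}.

Foata's transform $F$ \cite{Foata} is a bijection that rearranges each word $w$ so that $\inv(F(w))=\maj(w)$. Although $\IPF_n(\ell)$ is usually not closed under rearrangement, Celano et al.~\cite[Theorem~3.1]{CEH} proved that $F$ preserves it when $\ell\le2$ or $\ell\ge n-2$. For $3\le\ell\le n-3$ they showed that equidistribution fails, because fewer of its elements have $\maj=1$ than have $\inv=1$. More recently, Sombhatta \cite{Som} found another $F$-invariant class, the parking functions whose prime blocks are weakly increasing. These results leave open how the two distributions are related for most $\ell$, which multisets of preferences cause the failure, and whether the failure can be repaired. We answer all three questions.

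In Section~\ref{sec:main}, we fix $\ell$ and a multiset of preferences, and consider the set $W$ of $\ell$-interval parking functions with those preferences. Our main result (Theorem~\ref{thm:main}) says that
\begin{equation}\label{eq:dominance}
|\{\alpha\in W:\maj(\alpha)\le k\}|\ \le\ |\{\alpha\in W:\inv(\alpha)\le k\}|\qquad\text{for every }k.
\end{equation}
It also says that $F$-invariance of $W$, equidistribution on $W$, and equality of the two means are equivalent, and that they hold exactly when the multiset avoids an explicit configuration of three values. The theorem of Celano et al.\ follows in a few lines (Corollary~\ref{cor:CEH}).

Apart from the explicit criterion, these statements hold for every lower ideal of the weak order on words (Theorem~\ref{thm:ideal}). The closest earlier work in that generality is by Bj\"orner and Wachs \cite{BW91}, who related Foata invariance of sets of permutations to local moves and to the weak order. They proved that $\inv$ and $\maj$ are equidistributed on the linear extensions of a naturally labeled poset exactly when it is a forest labeled in postorder, and they determined the $F$-invariant principal ideals (see also \cite{LM}). The local moves that we use are the sylvester relations of Hivert, Novelli, and Thibon \cite{HNT}. What we add to this theory is the inequality \eqref{eq:dominance} for arbitrary ideals, together with its case of equality.

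In Section~\ref{sec:repair}, we extend the positive half of \cite[Theorem~3.1]{CEH} to every $\ell$. We construct a statistic $\tmaj$ and a bijection $\tF$ that carries $\tmaj$ to $\inv$ while preserving the displacement at each spot. On $\IPF_n(2)$ and on Sombhatta's class they coincide with $\maj$ and $F$ (Theorem~\ref{thm:repair}). We then give a recursive block structure valid for all $\ell$, which is one answer to \cite[Problem~6.1]{CEH}, and deduce a formula for the generating function of $\IPF_n(\ell)$ by displacement and inversions (Theorem~\ref{thm:hook}). Formulas for $\ell\in\{1,2,n-2\}$ appear in \cite[Section~4]{CEH}; for inversions on all parking functions, see \cite{CEH2}.

In Section~\ref{sec:mean}, we show that for fixed $\ell\ge3$ the mean of $\maj-\inv$ on $\IPF_n(\ell)$ is $\kappa_\ell n+O(1)$ with $\kappa_\ell>0$ (Theorem~\ref{thm:mean}). Section~\ref{sec:further} lists some remaining questions.

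\section{Background}\label{sec:background}

Words have positive integer letters unless we say otherwise, and the \defterm{content} of a word is its multiset of letters. We write $[n]=\{1,\dots,n\}$, $[m,n]=\{m,\dots,n\}$, $[n]_t=1+t+\dots+t^{n-1}$, and $[n]_t!=[1]_t\cdots[n]_t$. The symbol $\chi(A)$ is $1$ if the statement $A$ is true and $0$ if it is false.

\subsection{Parking functions, layouts, and breaks}

It is convenient to give the street infinitely many spots $1,2,\dots$, so that the cars of any word can park. The \defterm{displacement} of a car is its spot minus its preference. We write $\disp(w)$ and $\maxdisp(w)$ for the sum and the maximum of the displacements in $w$. Let $\PF_n$ be the set of parking functions of length $n$, so that $\IPF_n(\ell)=\{\alpha\in\PF_n:\maxdisp(\alpha)\le\ell\}$ for each $\ell\ge0$.

The next lemma restates \cite[Lemma~3.4 and Proposition~3.5]{CEH} in the form we need.

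\begin{lemma}\label{lem:swap}
Let $w=u\,a\,c\,v$ and $w'=u\,c\,a\,v$, where $u,v$ are words and $a<c$ are letters. Let $s<s'$ be the first two spots numbered at least $a$ that $u$ leaves vacant.
\begin{enumerate}[(1)]
\item If $s<c$, then every car has the same spot in $w$ and $w'$.
\item If $s\ge c$, then the displayed cars $a,c$ park in $s,s'$ respectively in $w$, and in $s',s$ respectively in $w'$. Every other car has the same spot in $w$ and $w'$.
\end{enumerate}
Hence $\maxdisp(w)\le\maxdisp(w')$, and the set of spots occupied by a word depends only on its content.
\end{lemma}

\begin{proof}
If $s<c$, then car $c$ never visits $s$, and car $a$ takes $s$ in either order. If $s\ge c$, the earlier of the two cars takes $s$ and the later takes $s'$. In both cases the cars of $v$ find the same vacancies in $w$ as in $w'$. In case (2), the largest of the four displacements involved is $s'-a$, which occurs in $w'$.
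\end{proof}

\begin{definition}
A \defterm{layout} is a word $p=p_1\cdots p_n$ with $1\le p_s\le s$ for all $s$. It is an \defterm{$\ell$-layout} if also $p_s\ge s-\ell$ for all $s$. The \defterm{layout of} $\alpha\in\PF_n$ is the word whose $s$th letter is the preference of the car parked in spot $s$.
\end{definition}

The layout of $\alpha$ is a rearrangement of $\alpha$, and it is an $\ell$-layout exactly when $\alpha\in\IPF_n(\ell)$. If a layout is read as a list of preferences, then its $s$th car parks in spot $s$. Thus every layout is a parking function and is its own layout. Every weakly increasing parking function is a layout.

\begin{definition}
A car \defterm{passes} $y$ if its preference is at most $y$ and its spot is greater than $y$. A positive integer $y$ is a \defterm{break} of a word if none of its cars passes $y$. A parking function of length $n\ge1$ is \defterm{prime} if it has no break less than $n$.
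\end{definition}

The number of cars passing $y$ is the number of letters at most $y$ minus the number of occupied spots at most $y$. By Lemma~\ref{lem:swap}, the breaks of a word therefore depend only on its content. In particular, $y\in[n]$ is a break of $\alpha\in\PF_n$ if and only if exactly $y$ letters of $\alpha$ are at most $y$.

\begin{lemma}\label{lem:break}
If $y$ is a break of $w$, then the subword of letters at most $y$ and the subword of letters greater than $y$ each park as they would alone. The same is true in every other shuffle of these two subwords.
\end{lemma}

\begin{proof}
Cars of the first kind visit only spots at most $y$, and cars of the second kind visit only spots greater than $y$. Any other shuffle has the same content, so it also has $y$ as a break.
\end{proof}

\begin{example}
The cars of $42141$ park in spots $4,2,1,5,3$. The layout is $12144$, and the breaks in $[5]$ are $3$ and $5$. All ten shuffles of $211$ with $44$ have this layout.
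\end{example}

\subsection{Word statistics and the Foata transform}

For $w=w_1\cdots w_n$, put
\[
\inv(w)=\sum_{i<j}\chi(w_i>w_j),\qquad \maj(w)=\sum_{i=1}^{n-1}i\,\chi(w_i>w_{i+1}).
\]
For a finite set $W$ of words, define the polynomial
\[
\Delta_W(t)=\frac1{1-t}\sum_{w\in W}\bigl(t^{\inv(w)}-t^{\maj(w)}\bigr).
\]
The two statistics are \defterm{equidistributed} on $W$ when $\Delta_W=0$. The coefficient of $t^k$ in $\Delta_W(t)$ is the right side of \eqref{eq:dominance} minus the left side, and $\Delta_W(1)=\sum_{w\in W}(\maj(w)-\inv(w))$.

Given a threshold $y$, call a letter \defterm{low} if it is at most $y$ and \defterm{high} otherwise. For a nonempty word $u$, form $\gamma_y(u)$ by cutting $u$ after each letter of the same kind as its last letter, and then moving the last letter of each piece to the front of that piece. This changes neither the low subword nor the high subword. The map $\gamma_y$ is injective, since the first letter of $\gamma_y(u)$ tells us which kind of letter was moved. Suppose that $u$ has $m$ high letters. If $u$ ends in a low letter, then $\gamma_y$ removes one inversion for each high letter, and otherwise it creates one for each low letter. So
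\begin{equation}\label{eq:gamma}
\inv(\gamma_y(u))=\inv(u)-m+|u|\,\chi(u\text{ ends in a high letter}).
\end{equation}
The \defterm{Foata transform} \cite{Foata} fixes one-letter words and satisfies $F(ux)=\gamma_x(F(u))\,x$ for every letter $x$. It is a bijection on the words of each content, and $\inv(F(w))=\maj(w)$. Unwinding the recursion, $F(w)$ is obtained from $w$ by applying $\gamma_{w_{r+1}}$ to the first $r$ letters, for $r=1,\dots,n-1$ in turn.

\section{Dominance and Foata invariance for each content}\label{sec:main}

Throughout this section, $\beta=\beta_1\cdots\beta_n$ is a weakly increasing element of $\IPF_n(\ell)$, and $\IPF_\beta(\ell)$ is the set of rearrangements of $\beta$ that lie in $\IPF_n(\ell)$. By Lemma~\ref{lem:swap}, these sets partition $\IPF_n(\ell)$. Write
\[N(x)=|\{i:\beta_i\le x\}|.\]
An \defterm{$\ell$-obstruction} in $\beta$ is a triple $a<b<c$ of values occurring in $\beta$ such that
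\begin{enumerate}[label=\textbf{(O\arabic*)}]
\item $a+2\le b$, $c\le a+\ell$, and no value of $\beta$ lies strictly between $b$ and $c$;
\item $N(x)>x$ for all $x\in[a,b-1]$;
\item $c<N(b)<b+\ell$;
\item $N(b-1)\le a+\ell\le N(c)-2$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $\ell\ge0$, let $\beta\in\IPF_n(\ell)$ be weakly increasing, and let $W=\IPF_\beta(\ell)$. Then $\Delta_W(t)$ has nonnegative coefficients; that is, \eqref{eq:dominance} holds. Moreover, the following are equivalent.
\begin{enumerate}[(a)]
\item $F(W)=W$.
\item The statistics $\inv$ and $\maj$ are equidistributed on $W$.
\item The statistics $\inv$ and $\maj$ have the same mean on $W$.
\item There is no $\ell$-obstruction in $\beta$.
\end{enumerate}
\end{theorem}

There are three steps in the proof.
\begin{itemize}
\item Theorem~\ref{thm:ideal} gives the inequality and reduces (a)--(c) to closure under a local move.
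\item Proposition~\ref{prop:critical} shows that any failure of closure can be moved to three consecutive spots of a layout.
\item Proposition~\ref{prop:obstruction} determines the contents that have such a layout.
\end{itemize}

\subsection{Ideals of the weak order}

A finite set $W$ of words of length $n$ is an \defterm{ideal} if $u\,c\,a\,v\in W$ implies $u\,a\,c\,v\in W$ whenever $a<c$ are letters. It is \defterm{sylvester closed} if, for all letters $a\le b<c$ and all words $u,v,z$,
\begin{equation}\label{eq:sylv}
u\,a\,c\,v\,b\,z\in W\iff u\,c\,a\,v\,b\,z\in W.
\end{equation}

\begin{theorem}\label{thm:ideal}
For every ideal $W$, the polynomial $\Delta_W(t)$ has nonnegative coefficients. Each of the conditions $F(W)=W$, $\Delta_W=0$, and $\Delta_W(1)=0$ holds if and only if $W$ is sylvester closed.
\end{theorem}

The main ingredient is a statement about words in two letters. Its proof is a weighted form of the double count behind the local LYM inequality.

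\begin{lemma}\label{lem:binary}
Let $B$ be the set of words with $k$ zeros and $m$ ones, where $r=k+m\ge1$, and let $J\subseteq B$ be a nonempty ideal. Then
\[
E_J(t)=\frac1{1-t}\sum_{v\in J}t^{\inv(v)}\bigl(t^m-t^{rv_r}\bigr)
\]
has nonnegative coefficients, and $E_J=0$ if and only if $J=B$.
\end{lemma}

\begin{proof}
If $k=0$ or $m=0$, then $J=B$ and $E_J=0$. Assume that $k,m\ge1$. Separating the words by their last letter gives
\begin{equation}\label{eq:EJ1}
t^{-m}E_J(t)=[k]_t\sum_{v'1\in J}t^{\inv(v')}-[m]_t\sum_{v'0\in J}t^{\inv(v')}.
\end{equation}
Introduce a letter $*$ with $0<*<1$, and let $Y$ be the set of words with $k-1$ zeros, $m-1$ ones, and one $*$. For $y\in Y$, let $y^{(0)}$ and $y^{(1)}$ be the results of replacing $*$ by $0$ and by $1$. Then
\[
\inv(y)=\inv(y^{(0)})+|\{\text{zeros to the right of }*\}|=\inv(y^{(1)})+|\{\text{ones to the left of }*\}|.
\]
For $v'$ as in the first sum of \eqref{eq:EJ1}, the sum of $t^{\inv(y)}$ over the $k$ words with $y^{(0)}=v'$ is therefore $[k]_t\,t^{\inv(v')}$. For $v'$ as in the second, the sum over the $m$ words with $y^{(1)}=v'$ is $[m]_t\,t^{\inv(v')}$. Hence
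\begin{equation}\label{eq:EJ2}
E_J(t)=\sum_{y\in Y}t^{m+\inv(y)}\Bigl(\chi(y^{(0)}1\in J)-\chi(y^{(1)}0\in J)\Bigr).
\end{equation}

For any binary word $z$, we can turn $1z0$ into $0z1$ by moves $10\to01$. This follows by induction on the length of $z$, using $10z'0\to01z'0\to00z'1$ and $11z'0\to10z'1\to01z'1$. Thus $y^{(1)}0\in J$ implies $y^{(0)}1\in J$, and every term of \eqref{eq:EJ2} is nonnegative.

If $J=B$, every term vanishes. Conversely, suppose that $E_J=0$. Then $J$ is closed under exchanging a final $1$ with any $0$. Being a nonempty ideal, $J$ contains $0^k1^m$. If it contains $1^i0^k1^{m-i}$ with $i<m$, then it contains $1^{i+1}0^{k-1}1^{m-i-1}0$ by such an exchange, and hence $1^{i+1}0^k1^{m-i-1}$ because it is an ideal. By induction $1^m0^k\in J$, so $J=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
For $r\in[n]$, define
\[
\sigma_r(w)=\inv(w_1\cdots w_r)+\sum_{i=r}^{n-1}i\,\chi(w_i>w_{i+1}).
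\]
Since $\sigma_1=\maj$ and $\sigma_n=\inv$, we have
\begin{equation}\label{eq:telescope}
\Delta_W(t)=\sum_{r=1}^{n-1}\frac1{1-t}\sum_{w\in W}\bigl(t^{\sigma_{r+1}(w)}-t^{\sigma_r(w)}\bigr).
\end{equation}

Fix $r\in[n-1]$. For a word $w$, let $L$ and $H$ be the low and high subwords of $w_1\cdots w_r$ for the threshold $w_{r+1}$. The \defterm{$r$-cell} of $w$ consists of all shuffles of $L$ with $H$, each followed by $w_{r+1}\cdots w_n$. The $r$-cells partition the words of length $n$. We encode a member of a cell by the binary word $v$ of length $r$ with zeros at the low letters and ones at the high letters. The members lying in $W$ then correspond to an ideal $J$ of binary words.

Let $m=|H|$ and $e=\inv(L)+\inv(H)+\sum_{i>r}i\,\chi(w_i>w_{i+1})$. Both are constant on the cell. The member encoded by $v$ has
\[
\sigma_{r+1}=e+\inv(v)+m,\qquad \sigma_r=e+\inv(v)+rv_r.
\]
So each $r$-cell meeting $W$ contributes $t^eE_J(t)$ to \eqref{eq:telescope}. By Lemma~\ref{lem:binary}, $\Delta_W(t)$ has nonnegative coefficients, and it is zero if and only if $W$ is a union of $r$-cells for every $r$. By nonnegativity, it is zero if and only if $\Delta_W(1)=0$.

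The two words in \eqref{eq:sylv} lie in a common $r$-cell, with $r=|uacv|$. Conversely, any two members of a cell are connected by exchanges of adjacent low and high letters, and these have the form \eqref{eq:sylv}. Hence $W$ is a union of $r$-cells for every $r$ if and only if it is sylvester closed. In that case each step in the computation of $F$ stays inside a cell, so $F(W)\subseteq W$, with equality because $F$ is injective. Finally, $F(W)=W$ implies $\Delta_W=0$.
\end{proof}

\subsection{Critical layouts}

Call an $\ell$-layout $p$ \defterm{critical} if there is an index $s\le n-2$ with
\begin{equation}\label{eq:critical}
p_s=s-\ell\qquad\text{and}\qquad p_{s+2}<p_{s+1}\le s.
\end{equation}

\begin{proposition}\label{prop:critical}
The set $W=\IPF_\beta(\ell)$ is an ideal. It fails to be sylvester closed if and only if some rearrangement of $\beta$ is a critical $\ell$-layout.
\end{proposition}

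\begin{proof}
The first statement follows from Lemma~\ref{lem:swap}.

Suppose that a rearrangement $p$ of $\beta$ is an $\ell$-layout satisfying \eqref{eq:critical}. Then $p\in W$. We have $p_s<s+2-\ell\le p_{s+2}<p_{s+1}$, so exchanging $p_s$ and $p_{s+1}$ is a move of the form \eqref{eq:sylv}. After the exchange, the car preferring $p_{s+1}$ takes spot $s$, and the car preferring $s-\ell$ takes spot $s+1$. The resulting word is not in $W$.

Conversely, suppose that $W$ is not sylvester closed. As $W$ is an ideal, there are letters $a\le b<c$ and words with $w=uacvbz\in W$ and $ucavbz\notin W$. Define $s<s'$ as in Lemma~\ref{lem:swap}, and put $r=a+\ell$. We must be in case (2) of that lemma, where only car $a$ has its displacement increased. Therefore
\[c\le s\le r<s'.\]
Let $p$ be the layout of $w$, so that $p_s=a$ and $p_{s'}=c$. The spots strictly between $s$ and $s'$ were filled while $s$ was vacant, so $p_x>s>b$ for $s<x<s'$. All spots in $[a,s']$ are full once $uac$ has parked, so the displayed car $b$ parks in a spot $s''>s'$. Since $b\ge s''-\ell$, any letter that is at least $b$ may be put in any position $x\le s''$ without violating the bound $p_x\ge x-\ell$. With this in mind, we modify $p$ in three steps, each of which produces an $\ell$-layout.
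\begin{enumerate}[(1)]
\item If $s<r$, replace $(p_s,p_r,p_{s'})$ by $(c,a,p_r)$. This is allowed because $c\le s$, $a=r-\ell$, and $b<p_r\le r$. Whether or not $s<r$, we now have $p_r=r-\ell$, $p_{s'}\le r$, and $p_x>b$ for $r<x\le s'$.
\item If $r+1<s'$, exchange $p_{r+1}$ and $p_{s'}$. Both letters lie in $[b+1,r+1]$. In either case we now have $b<p_{r+1}\le r$.
\item Note that $r+2\le s''$. If $p_{r+2}>b$, exchange $p_{r+2}$ and $p_{s''}=b$. Both letters lie in $[b,r+2]$. In either case we now have $p_{r+2}\le b$.
\end{enumerate}
The result satisfies \eqref{eq:critical} at the index $r$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Some rearrangement of $\beta$ is a critical $\ell$-layout if and only if $\beta$ has an $\ell$-obstruction.
\end{proposition}

\begin{proof}
First, let $(a,b,c)$ be an $\ell$-obstruction, and put $s=a+\ell$ and $j=N(b)$. By (O1) we have $\beta_j=b$ and $\beta_{j+1}=c$, and by (O4) we have $\beta_{s+1},\beta_{s+2}\in\{b,c\}$. Starting from the $\ell$-layout $\beta$, make one exchange.
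\begin{itemize}
\item If $j\ge s+1$, exchange the $b$ in position $s+1$ with the $c$ in position $j+1$. This is allowed because $c\le s$ by (O1) and $j+1\le b+\ell$ by (O3).
\item If $j\le s$, exchange the $b$ in position $j$ with the $c$ in position $s+2$. This is allowed because $c<j$ by (O3) and $s+2\le b+\ell$ by (O1).
\end{itemize}
Either way we obtain an $\ell$-layout $p$ with $p_{s+1}=c$ and $p_{s+2}=b$. Its last $a$ is still in position $N(a)\le N(b-1)\le s$.

We claim that $p_x<x$ whenever $N(a)<x\le s$. The letter $y=p_x$ satisfies $a<y\le c$. If $y\le b$, then $y=\beta_x$, so $x>N(y-1)\ge y$ by (O2). If $y=c$, then $x\ge j>c$. This proves the claim. We may therefore move the last $a$ to position $s$, shifting the letters in positions $N(a)+1,\dots,s$ one place to the left. The result is an $\ell$-layout satisfying \eqref{eq:critical}.

\medskip
Second, let $p$ be a rearrangement of $\beta$ that is an $\ell$-layout satisfying \eqref{eq:critical}. Put
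\[a=p_s=s-\ell,\qquad c'=p_{s+1},\qquad b'=\min(p_{s+1},\dots,p_n).\]
Then $b'<c'\le s$. The letter $b'$ occurs in a position at least $s+2$, so $b'\ge a+2$. Because $p$ is a layout, $N(x)-x$ counts the positions $y>x$ with $p_y\le x$, for each $x\in[n]$. We record three estimates:
\begin{align}
N(x)&\ge x+1&&\text{for }a\le x<s,\label{eq:N1}\\
N(x)&\ge x+2&&\text{for }b'\le x\le s,\label{eq:N2}\\
N(x)&<x+\ell&&\text{for }a<x<c'.\label{eq:N3}
\end{align}
For \eqref{eq:N1}, count position $s$. For \eqref{eq:N2}, count a position at least $s+2$ holding $b'$, together with position $s$ if $x<s$ or position $s+1$ if $x=s$. For \eqref{eq:N3}, all letters at most $x$ lie in positions at most $x+\ell$, and one of those positions, namely $s+1$, holds the larger letter $c'$.

At most $s$ letters of $p$ are less than $b'$, and $N(s)\ge s+2$ by \eqref{eq:N2}. Hence $b'\le\beta_{s+1}\le\beta_{s+2}\le s$. We now choose consecutive values $b<c$ of $\beta$ and check (O3).
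\begin{itemize}
\item If $\beta_{s+1}<\beta_{s+2}$, take $b=\beta_{s+1}$ and $c=\beta_{s+2}$. Then $N(b)=s+1=a+\ell+1$, which lies strictly between $c$ and $b+\ell$.
\item If $\beta_{s+1}=\beta_{s+2}<c'$, take $b=\beta_{s+1}$ and let $c$ be the next larger value of $\beta$. Then $c\le c'\le s<N(b)$, and $N(b)<b+\ell$ by \eqref{eq:N3}.
\item If $\beta_{s+1}=\beta_{s+2}\ge c'$, take $c=\beta_{s+1}$ and let $b$ be the next smaller value of $\beta$, so that $b\ge b'$. Then $N(b)=N(c-1)>c$ by \eqref{eq:N2}, and $N(b)\le s<b+\ell$.
\end{itemize}
In every case $a+2\le b<c\le s$, which gives (O1), and gives (O2) by \eqref{eq:N1}. Also $\beta_{s+1},\beta_{s+2}\in\{b,c\}$, which gives (O4).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:critical}, $W$ is an ideal. Theorem~\ref{thm:ideal} shows that $\Delta_W(t)$ has nonnegative coefficients and that each of (a), (b), (c) is equivalent to $W$ being sylvester closed. By Propositions~\ref{prop:critical} and~\ref{prop:obstruction}, that is equivalent to (d).\qed

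\medskip
Nonnegativity rules out cancellation between different contents, so we recover \cite[Theorem~3.1]{CEH} in a stronger form.

\begin{corollary}\label{cor:CEH}
For all $n$ and $\ell$, the inequality \eqref{eq:dominance} holds for $W=\IPF_n(\ell)$. If $\ell\le2$ or $\ell\ge n-2$, then $F$ preserves $\IPF_n(\ell)$. Otherwise the mean of $\maj$ on $\IPF_n(\ell)$ is strictly greater than the mean of $\inv$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to each $\beta$ and add. Condition (O1) forces $\ell\ge3$, and (O4) forces $\ell\le n-3$. When $3\le\ell\le n-3$, the word
\begin{equation}\label{eq:witness}
\beta=(\underbrace{1,\dots,1}_{\ell+1},\ \ell,\ \ell+1,\ \ell+4,\ \ell+5,\dots,n)
\end{equation}
from \cite[Proposition~3.8]{CEH} has the $\ell$-obstruction $(1,\ell,\ell+1)$.
\end{proof}

\begin{example}
Let $n=6$ and $\ell=3$. The only possible obstruction is $(1,3,4)$, and the conditions become $N(1)\ge2$, $N(2)\in\{3,4\}$, $N(3)=5$, and $N(4)=6$. So equidistribution fails for exactly five contents:
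\[111134,\qquad111234,\qquad112234,\qquad111334,\qquad112334.\]
For the first, $W=\{111134,111143\}$ and $\Delta_W(t)=t+t^2+t^3+t^4$. For the last, $123143$ is a critical layout, yet $W$ has three elements with $\inv=1$ and three with $\maj=1$. Thus the comparison of coefficients of $t^1$ used in \cite{CEH} does not detect every obstructed content.
\end{example}

\section{A Foata transform and a generating function for every \texorpdfstring{$\ell$}{l}}\label{sec:repair}

Each step of $F$ reshuffles the letters on the two sides of a threshold. By Lemma~\ref{lem:break}, this moves no car to a new spot if the threshold is a break. We therefore raise each threshold to the next break.

\subsection{The modified transform}

\begin{definition}
For a word $w=w_1\cdots w_n$ and $j\in[2,n]$, let $\theta_j$ be the least break of $w_1\cdots w_{j-1}$ that is at least $w_j$. Define
\[
\tmaj(w)=\sum_{j=2}^n\Bigl((j-1)\,\chi(w_{j-1}>\theta_j)+|\{i<j:w_j<w_i\le\theta_j\}|\Bigr).
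\]
Define $\tF(w)=w$ if $n=1$, and $\tF(w)=\gamma_{\theta_n}\bigl(\tF(w_1\cdots w_{n-1})\bigr)\,w_n$ if $n>1$.
\end{definition}

The form of this statistic comes from Rawlings's $r$-major index \cite{Raw}, which uses the thresholds $w_j+r-1$; see \cite{Kas} for related statistics and Foata-type maps. Our thresholds depend on the cars that have already parked, and not only on the arriving letter.

\begin{theorem}\label{thm:repair}
The map $\tF$ is a bijection $\PF_n\to\PF_n$, and every $\alpha\in\PF_n$ satisfies the following.
\begin{enumerate}[(1)]
\item $\inv(\tF(\alpha))=\tmaj(\alpha)$.
\item $\tF(\alpha)$ has the same layout as $\alpha$.
\item If $\alpha\in\IPF_n(2)$, or if the layout of $\alpha$ is weakly increasing, then $\tF(\alpha)=F(\alpha)$ and $\tmaj(\alpha)=\maj(\alpha)$.
\end{enumerate}
In particular, for every $\ell\ge0$, the map $\tF$ preserves $\IPF_n(\ell)$, and $\inv$ and $\tmaj$ have the same distribution on $\IPF_n(\ell)$.
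\end{theorem}

\begin{proof}
We prove injectivity, (1), and (2) for all words by induction on the length. For a general word, (2) means that each occupied spot receives a car of the same preference. Write $w=ux$ with $x$ a letter, and let $\theta=\theta_n$. Note that $\tF$ preserves content and last letter.

The word $\tF(w)$ determines $x$ and the content of $u$, and hence $\theta$. Since $\gamma_\theta$ is injective, it determines $\tF(u)$, and by induction it determines $u$. So $\tF$ is a bijection on the words of each content.

Let $m$ be the number of letters of $u$ greater than $\theta$, and let $m'$ be the number in $[x+1,\theta]$. Appending $x$ creates $m+m'$ inversions. By \eqref{eq:gamma},
\[
\inv(\tF(w))=\inv(\tF(u))+(n-1)\,\chi(w_{n-1}>\theta)+m',
\]
which gives (1). Since $\theta$ is a break of $\tF(u)$, Lemma~\ref{lem:break} shows that $\gamma_\theta(\tF(u))$ puts the same preferences in the same spots as $\tF(u)$ does, and so by induction as $u$ does. The last car then takes the same spot in $\tF(w)$ as in $w$. This gives (2).

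For (3), let $w=\alpha$. If there is no pair $i<j$ with $w_j<w_i\le\theta_j$, then each threshold $\theta_j$ divides $w_1,\dots,w_{j-1}$ in the same way as $w_j$ does, and the conclusion follows. Suppose instead that such a pair exists. Every $y\in[w_j,\theta_j-1]$ is passed by one of the first $j-1$ cars, so those cars fill all spots in $[w_j,\theta_j]$. Thus car $j$ parks beyond $\theta_j$, while car $i$ parks in a spot at most $\theta_j$. Since $w_i>w_j$, the layout is not weakly increasing.

Moreover, one of the first $j-1$ cars passes $w_i-1$. That car and car $i$ cannot both park in spot $w_i$, so one of them passes $w_i$. Hence $\theta_j\ge w_i+1\ge w_j+2$, and car $j$ has displacement at least $3$. So neither hypothesis of (3) holds.
\end{proof}

The layout of $\alpha$ is weakly increasing exactly when the sequence of spots taken by the cars is the standardization of $\alpha$. These are the parking functions studied in \cite{Som}, so (2) and (3) contain the Foata invariance proved there.

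\begin{example}
As observed in \cite{CEH}, $F$ sends $\alpha=111143\in\IPF_6(3)$ to $411113$, which has a car of displacement $4$. Here $(\theta_2,\dots,\theta_6)=(1,2,3,4,5)$, so $\tmaj(\alpha)=1$ and $\tF(\alpha)=\alpha$.
\end{example}

\subsection{Block structure and hook lengths}

For a layout $p$, let $\PF(p)$ be the set of parking functions with layout $p$. Then $\IPF_n(\ell)$ is the disjoint union of the sets $\PF(p)$ over all $\ell$-layouts of length $n$. Each of these sets is built by shuffling and appending.

\begin{proposition}\label{prop:blocks}
Let $p$ be a layout of length $n\ge1$.
\begin{enumerate}[(1)]
\item Suppose that $y<n$ is a break of $p$, and let $p'=p_1\cdots p_y$ and $p''=(p_{y+1}-y)\cdots(p_n-y)$. Then $\PF(p)$ consists of all shuffles of a word of $\PF(p')$ with a word of $\PF(p'')$ whose letters have been increased by $y$.
\item If $p$ is prime, then $\PF(p)=\{u\,p_n:u\in\PF(p_1\cdots p_{n-1})\}$.
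\end{enumerate}
\end{proposition}

\begin{proof}
All the words in question have the content of $p$, and hence its breaks. Part (1) is then Lemma~\ref{lem:break}. For (2), no car passes the spot taken by the last car, so that spot is a break and must be $n$. Thus the last car prefers $p_n$, and the other cars have layout $p_1\cdots p_{n-1}$. Conversely, a car arriving after spots $1,\dots,n-1$ have been filled takes spot $n$.
\end{proof}

When $\ell=1$, the prime $\ell$-layouts are $1,11,112,1123,\dots$, and each has $\PF(p)=\{p\}$ by (2). In this case Proposition~\ref{prop:blocks} is the block structure of Bradt et al.~\cite[Theorem~2.9]{Bradt}.

For $s\in[n]$, define the \defterm{hook length} $h_s(p)=s-y$, where $y$ is the largest element of $[0,s-1]$ such that $p_{y+1},\dots,p_s$ all exceed $y$.

\begin{theorem}\label{thm:hook}
For every layout $p$ of length $n$,
\begin{equation}\label{eq:hook}
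\sum_{\alpha\in\PF(p)}t^{\tmaj(\alpha)}=\sum_{\alpha\in\PF(p)}t^{\inv(\alpha)}=t^{\inv(p)}\frac{[n]_t!}{\prod_{s=1}^n[h_s(p)]_t}.
\end{equation}
Consequently, for all $n$ and $\ell$,
\[
\sum_{\alpha\in\IPF_n(\ell)}q^{\disp(\alpha)}t^{\tmaj(\alpha)}
=\sum_{\alpha\in\IPF_n(\ell)}q^{\disp(\alpha)}t^{\inv(\alpha)}
=[n]_t!\sum_p t^{\inv(p)}\prod_{s=1}^n\frac{q^{s-p_s}}{[h_s(p)]_t},
\]
where the letters $p_s$ range independently over $[\max(1,s-\ell),s]$.
\end{theorem}

\begin{proof}
The first equality in \eqref{eq:hook} follows from Theorem~\ref{thm:repair}. We prove the second by induction, the case $n=0$ being trivial.

In case (1) of Proposition~\ref{prop:blocks}, we have $\inv(p)=\inv(p')+\inv(p'')$, and the hook lengths of $p$ are those of $p'$ followed by those of $p''$. The inversions between the two shuffled words have generating function $[n]_t!/([y]_t!\,[n-y]_t!)$ \cite[Proposition~1.7.1]{EC1}. Multiplying this by the formulas for $p'$ and $p''$ gives the formula for $p$.

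In case (2), we have $h_n(p)=n$, and the other hook lengths are those of $p_1\cdots p_{n-1}$. Appending $p_n$ adds $|\{s:p_s>p_n\}|$ inversions both to the layout and to each parking function. This proves \eqref{eq:hook}. The last formula follows because $\disp(\alpha)=\sum_s(s-p_s)$ for $\alpha\in\PF(p)$.
\end{proof}

The quotient in \eqref{eq:hook} is the one in the $q$-hook length formula of Bj\"orner and Wachs \cite{BW89}, for the forest in which the subtree rooted at $s$ is $[s-h_s(p)+1,s]$.

\begin{example}
The layout $p=121$ has hook lengths $1,1,3$ and one inversion, so \eqref{eq:hook} gives $t+t^2$. Indeed, $\PF(p)=\{121,211\}$.
\end{example}

\section{The average gap between major index and inversions}\label{sec:mean}

We now measure the strict inequality of means in Corollary~\ref{cor:CEH}. Write $\delta=\maj-\inv$.

\begin{theorem}\label{thm:mean}
For each $\ell\ge3$ there is a constant $\kappa_\ell>0$ such that, as $n\to\infty$,
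\[
\frac1{|\IPF_n(\ell)|}\sum_{\alpha\in\IPF_n(\ell)}\delta(\alpha)=\kappa_\ell\,n+O(1).
\]
\end{theorem}

\begin{lemma}\label{lem:additive}
If every letter of $u$ is less than every letter of $v$, then the mean of $\delta$ over the shuffles of $u$ and $v$ is $\delta(u)+\delta(v)$.
\end{lemma}

\begin{proof}
The letter $w_j$ contributes $(j-1)\chi(w_{j-1}>w_j)-|\{i<j:w_i>w_j\}|$ to $\delta(w)$, where the first term is $0$ if $j=1$. Choose a shuffle uniformly, and condition on $u_{k+1}$ being preceded by exactly $m$ letters of $v$. If $k+m>0$, its immediate predecessor comes from $u$ with probability $k/(k+m)$. Its expected contribution is therefore
\[
\bigl(k\,\chi(u_k>u_{k+1})+m\bigr)-\bigl(|\{i\le k:u_i>u_{k+1}\}|+m\bigr),
\]
which is its contribution to $\delta(u)$. For a letter of $v$ the computation is the same, with both terms $m$ absent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
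Let $f_n=|\IPF_n(\ell)|$, with $f_0=1$, and let $f(z)=\sum_nf_nz^n/n!$. Summing over prime $\ell$-interval parking functions $\pi$ of all lengths, put
\[
P(z)=\sum_\pi\frac{z^{|\pi|}}{|\pi|!},\qquad D(z)=\sum_\pi\delta(\pi)\frac{z^{|\pi|}}{|\pi|!}.
\]
By Lemma~\ref{lem:break}, cutting at all breaks expresses each $\ell$-interval parking function uniquely as a shuffle of a sequence of shifted prime ones, and every such shuffle occurs. Together with Lemma~\ref{lem:additive}, this gives
\begin{equation}\label{eq:seq}
f=\frac1{1-P},\qquad \sum_n\frac{z^n}{n!}\sum_{\alpha\in\IPF_n(\ell)}\delta(\alpha)=\sum_{k\ge1}kP^{k-1}D=\frac{D}{(1-P)^2}.
\end{equation}

Next we show that $P$ and $D$ are entire. If the last of $n+1$ cars takes spot $k+1$, then it has $\min(k,\ell)+1$ possible preferences, and the cars on its two sides park independently. Thus (cf.~\cite{AF})
\[
f_{n+1}=\sum_{k=0}^n\binom nk\bigl(\min(k,\ell)+1\bigr)f_kf_{n-k}.
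\]
Equivalently, $f'=((\ell+1)f-Q)f$, where $Q(z)=\sum_{k<\ell}(\ell-k)f_kz^k/k!$. Substituting $P=1-1/f$ yields
\begin{equation}\label{eq:ode}
P'=\ell+1-Q\cdot(1-P).
\end{equation}
This is a linear differential equation and $Q$ is a polynomial, so $P$ is entire. Since $|\delta(\pi)|\le|\pi|^2$, so is $D$.

The series $P=z+\cdots$ has nonnegative coefficients, so there is a unique $\rho>0$ with $P(\rho)=1$. If $|z|\le\rho$ and $z\ne\rho$, then $\operatorname{Re}P(z)<1$. By \eqref{eq:ode}, $P'(\rho)=\ell+1$. Hence the two series in \eqref{eq:seq} are meromorphic, and $\rho$ is their only possible pole in some disk of radius greater than $\rho$. Subtracting the principal parts at $\rho$, as in \cite[Chapter~IV]{FS}, shows that their coefficients of $z^n$ are respectively
\[
\rho^{-n}\left(\frac1{(\ell+1)\rho}+O(\varepsilon^n)\right)
\qquad\text{and}\qquad
\rho^{-n}\left(\frac{D(\rho)\,n}{(\ell+1)^2\rho^2}+O(1)\right)
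\]
for some $0<\varepsilon<1$. Dividing gives the stated estimate, with
\[\kappa_\ell=\frac{D(\rho)}{(\ell+1)\rho}.\]

Finally, primality depends only on content, so $D$ has nonnegative coefficients by Theorem~\ref{thm:main}. For $n=\ell+3$ the word \eqref{eq:witness} is prime and has an $\ell$-obstruction, so the coefficient of $z^{\ell+3}$ in $D$ is positive. Therefore $\kappa_\ell>0$.
\end{proof}

\section{Further Problems}\label{sec:further}

Theorem~\ref{thm:main} implies that there is a content-preserving permutation $G$ of $\IPF_n(\ell)$ with $\inv(G(\alpha))\le\maj(\alpha)$ for all $\alpha$.

\begin{problem}
Give a direct construction of such a map that agrees with $F$ on each content with no $\ell$-obstruction.
\end{problem}

Theorem~\ref{thm:mean} treats fixed $\ell$, whereas the gap vanishes once $\ell\ge n-2$.

\begin{problem}
Estimate the mean of $\maj-\inv$ on $\IPF_n(\ell)$ when $\ell$ grows with $n$. For which $\ell$ is it largest?
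\end{problem}

\end{document}
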